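\documentclass[a4paper,runningheads,envcountsect,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\dist}[1]{\mathcal{D}(#1)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1.}}

\title{One Identity and One Inequality:\texorpdfstring{\\}{ }A Short Proof of the
Taxonomy of Randomised Finite-Memory Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Taxonomy of Randomised Finite-Memory Strategies}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A finite-memory strategy in a stochastic game can use chance in three places: its
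initial memory state, its choice of actions and its memory updates. Main and Randour
determined how the eight resulting classes of strategies compare in expressive power.

We give a short, self-contained proof of their taxonomy, with the same memory bounds.
The three non-trivial inclusions are instances of one matrix identity. The separations
are read off a single sequence, the probability of repeating a fixed action $n$ times,
and the hardest of them reduces to the Cauchy--Schwarz inequality. The proof also
covers multiplayer games and games of imperfect information, with or without perfect
recall.
\end{abstract}

\section{Introduction}

\para{Games on graphs} In reactive synthesis, a controller is a strategy in a game
played against the environment. When the game is concurrent, or when several goals
compete, a good controller may have to act at random (e.g.,~\cite{AHK07,Ran25}).

\para{Kuhn's theorem} A player can draw a pure strategy once and for all, or draw an
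action in every round. Under perfect recall, these \emph{mixed} and \emph{behavioural}
strategies generate the same distributions over plays~\cite{Kuh53,Aum64}. The
translations between them need not preserve finiteness of memory.

\para{Finite-memory strategies} A Mealy machine has an initialisation, an output
function and an update function. Marking each of them, in this order, as deterministic
(D) or randomised (R) gives eight classes, from DDD to RRR. Main and
Randour~\cite{MR24} proved that these classes are ordered as in
Figure~\ref{fig:lattice}.

\begin{figure}[tbh]
\centering
\begin{tikzpicture}[thick,yscale=0.85]
\node (top) at (0,4) {DRR = RRR = RDR};
\node (ddr) at (-2.5,2) {DDR};
\node (rrd) at (2.5,3) {RRD};
\node (drd) at (2.5,2) {DRD};
\node (rdd) at (2.5,1) {RDD};
\node (ddd) at (0,0) {DDD};
\draw (ddd)--(ddr)--(top)--(rrd)--(drd)--(rdd)--(ddd);
\end{tikzpicture}
\caption{The taxonomy of~\cite{MR24}. Going up an edge strictly increases expressive
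power.}
\label{fig:lattice}
\end{figure}

\para{Our contributions} We reprove this taxonomy by a shorter route. The proof
in~\cite{MR24}, the only complete one we know of, tracks a conditional distribution
over memory states separately through each of three constructions. It then gives a
separate argument for each of four separations. The last one,
$\mathrm{DDR}\nsubseteq\mathrm{RRD}$, evaluates an infinite product and builds an
infinite descent on the supports of these distributions. We make two changes.

First, we do not normalise. The probability that a machine produces a sequence of
actions is then a product of matrices $T(x)$, and two machines are equivalent as soon
as a suitable matrix $V$ satisfies $T'(x)V=VT(x)$. This identity concerns a single
round, and it yields all three inclusions.

Second, we separate the classes using only the probability $u_n$ that the first $n$
actions all equal $a$. Deterministic updates force $u_du_{3d}\geq u_{2d}^2$ for some
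$d\geq1$, whereas a new three-state DDR witness has
$u_du_{3d}=\frac34u_{2d}^2>0$ for every $d\geq 1$. The computation behind this
inequality also separates RDD, DRD and RRD. No limit is taken.

We obtain the whole taxonomy, its upper bounds on memory, and its extensions. We do not
revisit the side results of~\cite{MR24}, namely a lower bound on memory and the study
of particular objectives.

\para{Related work} We discuss three sources of ideas. No result from them is assumed
in our proofs.

The first is the work on randomised strategies. The statements we prove are those
of~\cite{MR24}. So are, in substance, the three simulating machines, including the
interval construction of Section~\ref{sec:rdr}; what changes is how they are derived
and verified. Our witnesses $\cM_1$, $\cM_2$ and $\cM_3$ also appear there, and $\cM_3$
goes back to Cristau, David and Horn~\cite{CDH10}. The weights that we attach to
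strategies are the realisation plans of game theory~\cite{vS96}.

The second is the matrix theory of probabilistic and weighted automata~\cite{Paz71}.
Lemma~\ref{lem:transfer} is the standard fact that conjugate automata are
equivalent~\cite{BLS05}. Lemma~\ref{lem:belief} follows the invariant-cone idea of
Heller~\cite{Hel65}.

The third concerns sequences. Barloy et al.~\cite{BFLM20} describe finitely ambiguous
unary weighted automata as unions of lassos, and note that these cannot compute
$n\mapsto n$. Our DDR witness exploits such a linear factor. The inequality that
detects it is a discrete form of the fact that mixtures of exponential laws have a
decreasing failure rate~\cite{Pro63}.

\para{Outline} Section~\ref{sec:prelim} sets up the model, and
Section~\ref{sec:taxonomy} states the taxonomy. Section~\ref{sec:incl} proves the
inclusions and Section~\ref{sec:sep} the separations. Sections~\ref{sec:multi}
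and~\ref{sec:imperfect} treat multiplayer games and imperfect information.

\section{Preliminaries}\label{sec:prelim}

\para{Probability} We write $\dist{Y}$ for the set of distributions over a finite set
$Y$, seen as row vectors, and $\one$ for a column of ones. A matrix $V$ is
\emph{stochastic} if its rows are distributions; in that case $V\one=\one$.

\para{Games} A (concurrent stochastic) \emph{game} has a finite set $S$ of states and
finite action sets $A$ and $C$ for the players $\cP_1$ and $\cP_2$. Each state $s$
enables non-empty sets $A(s)\subseteq A$ and $C(s)\subseteq C$. A \emph{round} is a
triple $x=(s,a,c)$ with $a\in A(s)$ and $c\in C(s)$, and it determines a distribution
$\delta(x)\in\dist{S}$ of the next state. Let $X$ be the set of rounds.

A \emph{history} is a sequence $h=x_0\dots x_{n-1}s_n$ with $x_k=(s_k,a_k,c_k)$ and
$\delta(x_k)(s_{k+1})>0$ for all $k<n$. We write $h_k=x_0\dots x_{k-1}s_k$, and we call
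the word $w=x_0\dots x_{n-1}$ a \emph{prefix}. \emph{Plays} are the infinite analogues
of histories.

\para{Strategies and outcomes} A \emph{strategy} maps each history to a distribution
over the player's actions enabled in its last state. Strategies $\sigma$ of $\cP_1$ and
$\tau$ of $\cP_2$, together with an initial state $s_0$, define the unique probability
measure on plays under which a history $h=ws_n$ starting in $s_0$ occurs with
probability
\begin{equation}\label{eq:cyl}
r_\sigma(w)\cdot\prod_{k<n}\tau(h_k)(c_k)\,\delta(x_k)(s_{k+1}),
\qquad\text{where}\quad r_\sigma(w)=\prod_{k<n}\sigma(h_k)(a_k).
\end{equation}
We call $r_\sigma(w)$ the \emph{weight} of $w$. By symmetry, we only study strategies
of $\cP_1$.

\para{Outcome-equivalence} Two strategies are \emph{(outcome-)equivalent} if they
define the same measure for every $\tau$ and every initial state.

\begin{lemma}\label{lem:weights}
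Two strategies are equivalent if and only if they give the same weight to every prefix.
\end{lemma}
\begin{proof}
In~\eqref{eq:cyl}, the factor multiplying $r_\sigma(w)$ does not depend on $\sigma$,
and it is positive when $\tau$ always chooses uniformly among the enabled actions.\qed
\end{proof}

\para{Mealy machines} A \emph{machine} $\cM=(M,\mu,\alpha,\beta)$ consists of a finite
set $M$ of memory states, an initial distribution $\mu\in\dist{M}$, outputs
$\alpha(m,s)\in\dist{A(s)}$ and updates $\beta(m,x)\in\dist{M}$. A component is
\emph{deterministic} if all its distributions are Dirac. In the name of a class, D
requires this and R requires nothing. For a round $x=(s,a,c)$, define the $M\times M$
matrix
\[
T(x)(m,m')=\alpha(m,s)(a)\cdot\beta(m,x)(m'),
\]
and extend $T$ to words by $T(x_0\dots x_{n-1})=T(x_0)\cdots T(x_{n-1})$.

Suppose that the memory state has distribution $v\in\dist{M}$. The probability of
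playing $a$ in $s$, and the distribution of the next memory state given the round $x$,
are respectively
\[
p(v,x)=vT(x)\one=\sum_m v(m)\,\alpha(m,s)(a)
\qquad\text{and}\qquad
v\cdot x=\frac{vT(x)}{p(v,x)},
\]
the latter being defined when $p(v,x)>0$. Put $\mu_\varepsilon=\mu$ and
$\mu_{wx}=\mu_w\cdot x$. The strategy \emph{induced} by $\cM$ is
$\sigma(ws)=\sum_m\mu_w(m)\,\alpha(m,s)$, with an arbitrary value where $\mu_w$ is
undefined. This is the definition of~\cite{MR24} in matrix notation. We identify a
machine with the strategy that it induces.

\begin{lemma}\label{lem:product}
Under $\cM$, the weight of a prefix $w$ is $\mu T(w)\one$.
\end{lemma}
\begin{proof}
Let $w_k=x_0\dots x_{k-1}$. As long as $\sigma(h_k)(a_k)>0$, we have
$\mu_{w_k}T(x_k)=\sigma(h_k)(a_k)\,\mu_{w_{k+1}}$. If this holds along all of $w$, then
$\mu T(w)=r_\sigma(w)\,\mu_w$, and we multiply by $\one$. Otherwise, at the first $k$
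with $\sigma(h_k)(a_k)=0$ we get $\mu T(w_{k+1})=0$, so both quantities vanish.\qed
\end{proof}

\section{Taxonomy of finite-memory strategies}\label{sec:taxonomy}

For classes $\mathcal{K}$ and $\mathcal{K}'$, we write
$\mathcal{K}\subseteq\mathcal{K}'$ if, in every game, each machine of $\mathcal{K}$ is
equivalent to a machine of $\mathcal{K}'$. Let $\cG_{a,b}$ be the game with one state,
two actions $a$ and $b$ for $\cP_1$, and a single action for $\cP_2$.

\begin{theorem}[Main and Randour~\cite{MR24}]\label{thm:main}
We have
\[
\mathrm{DDD}\subsetneq\mathrm{RDD}\subsetneq\mathrm{DRD}\subsetneq\mathrm{RRD}
\subsetneq\mathrm{RRR}=\mathrm{DRR}=\mathrm{RDR}
\quad\text{and}\quad
\mathrm{DDD}\subsetneq\mathrm{DDR}\subsetneq\mathrm{RRR},
\]
and DDR is incomparable with each of RDD, DRD and RRD. Every non-inclusion is witnessed
in $\cG_{a,b}$.
\end{theorem}

Turning a D into an R gives a trivial inclusion. The remaining inclusions are
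$\mathrm{RDD}\subseteq\mathrm{DRD}$, $\mathrm{RRR}\subseteq\mathrm{DRR}$ and
$\mathrm{RRR}\subseteq\mathrm{RDR}$, proved in Section~\ref{sec:incl}. In
Section~\ref{sec:sep}, we show in $\cG_{a,b}$ that
\[
\mathrm{RDD}\nsubseteq\mathrm{DDR},\qquad
\mathrm{DRD}\nsubseteq\mathrm{RDD},\qquad
\mathrm{RRD}\nsubseteq\mathrm{DRD},\qquad
\mathrm{DDR}\nsubseteq\mathrm{RRD}.
\]
These suffice. The middle two make $\mathrm{RDD}\subseteq\mathrm{DRD}\subseteq
\mathrm{RRD}$ strict. The outer two make DDR incomparable with these three classes, so
all four lie strictly between DDD and RRR.

\section{Non-trivial inclusions}\label{sec:incl}

We fix a game and a machine $\cM=(M,\mu,\alpha,\beta)$ with matrices $T(x)$. A second
machine is always written $\cN=(N,\nu,\alpha',\beta')$, with matrices $T'(x)$. All
equivalences below come from the following criterion.

\begin{lemma}\label{lem:transfer}
If a stochastic $N\times M$ matrix $V$ satisfies $\nu V=\mu$ and $T'(x)V=VT(x)$ for
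all $x\in X$, then $\cM$ and $\cN$ are equivalent.
\end{lemma}
\begin{proof}
For every word $w$, we have
$\nu T'(w)\one=\nu T'(w)V\one=\nu VT(w)\one=\mu T(w)\one$. Apply
Lemmas~\ref{lem:weights} and~\ref{lem:product}.\qed
\end{proof}

\subsection{Simulating RDD with DRD and RRR with DRR}\label{sec:belief}

A random initialisation can be removed by using distributions over $M$ as memory
states, provided that finitely many are enough.

\begin{lemma}\label{lem:belief}
Let $N\subseteq\dist{M}$ be a finite set containing $\mu$. Assume that $v\cdot x$ lies
in the convex hull of $N$ whenever $v\in N$ and $p(v,x)>0$. Then $\cM$ is equivalent to
a DRR machine with state space $N$. If all these $v\cdot x$ lie in $N$ itself, the
machine is DRD.
\end{lemma}
\begin{proof}
Let $V$ be the matrix whose row indexed by $v\in N$ is $v$. For each $y$ in the convex
hull of $N$, fix $\kappa(y)\in\dist{N}$ with $\kappa(y)V=y$, choosing the Dirac
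distribution at $y$ if $y\in N$. The machine $\cN$ starts in the state $\mu$, so
$\nu V=\mu$. We set
\[
\alpha'(v,s)=\sum_m v(m)\,\alpha(m,s)
\qquad\text{and}\qquad
\beta'(v,x)=\kappa(v\cdot x),
\]
except that $\cN$ stays in $v$ if $p(v,x)=0$. Row $v$ of $T'(x)V$ is
$p(v,x)\,\beta'(v,x)V=vT(x)$, both sides being zero if $p(v,x)=0$. This is row $v$ of
$VT(x)$, so Lemma~\ref{lem:transfer} applies.\qed
\end{proof}

\begin{theorem}\label{thm:drd}
If $\cM$ is RDD, it is equivalent to a DRD machine with at most
$(|M|+1)^{|\mathsf{supp}(\mu)|}$ states.
\end{theorem}
\begin{proof}
Each row of $T(x)$ is zero or Dirac, and products preserve this property. The vector
$\mu T(w)$ depends only on the rows of $T(w)$ indexed by the support of $\mu$, so it
takes at most $(|M|+1)^{|\mathsf{supp}(\mu)|}$ values as $w$ ranges over $X^*$. Let $N$
consist of the non-zero values, normalised. It contains $\mu$ and is closed under
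$v\mapsto v\cdot x$, so Lemma~\ref{lem:belief} gives a DRD machine.\qed
\end{proof}

\begin{theorem}\label{thm:drr}
Every machine $\cM$ is equivalent to a DRR machine with at most $|M|+1$ states.
\end{theorem}
\begin{proof}
In Lemma~\ref{lem:belief}, let $N$ consist of $\mu$ and the Dirac distributions. Its
convex hull is $\dist{M}$.\qed
\end{proof}

\subsection{Simulating RRR with RDR}\label{sec:rdr}

To remove random outputs, we draw them in advance and store them in the memory state.

\begin{theorem}\label{thm:rdr}
Every machine $\cM$ is equivalent to an RDR machine with at most
$|M|\cdot(|S|\cdot(|A|-1)+1)$ states, whose updates ignore the action of $\cP_1$.
\end{theorem}
\begin{proof}
Order $A$ and fix $m\in M$. For each $s$, cut $[0,1)$ into consecutive half-open
intervals of lengths $\alpha(m,s)(a)$, for $a\in A(s)$ in order. Taken over all $s$,
these cuts divide $[0,1)$ into at most $|S|\cdot(|A|-1)+1$ non-empty intervals $I$. Let
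$f_{m,I}(s)$ be the action whose interval for $s$ contains $I$. Writing $|I|$ for the
length of $I$, we have
\begin{equation}\label{eq:intervals}
\sum_{I\,:\,f_{m,I}(s)=a}|I|=\alpha(m,s)(a).
\end{equation}

Let $N$ be the set of all these pairs $(m,I)$. Let $V$ be the stochastic $M\times N$
matrix with $V(m,(m,I))=|I|$ and zeros elsewhere. The machine $\cN$ has initial
distribution $\nu=\mu V$, plays $f_{m,I}(s)$ in the states $(m,I)$ and $s$, and updates
by
\[
\beta'\bigl((m,I),(s,a,c)\bigr)=\beta\bigl(m,(s,f_{m,I}(s),c)\bigr)\,V,
\]
which does not depend on $a$. For $x=(s,a,c)$, row $(m,I)$ of $T'(x)$ is $\beta(m,x)V$
if $f_{m,I}(s)=a$, and zero otherwise. By~\eqref{eq:intervals}, row $m$ of $VT'(x)$ is
$\alpha(m,s)(a)\,\beta(m,x)V$, which is row $m$ of $T(x)V$. So
Lemma~\ref{lem:transfer} applies, with $\cM$ and $\cN$ exchanged.\qed
\end{proof}

\section{Separating the classes}\label{sec:sep}

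We work in $\cG_{a,b}$, where we identify a round with the action of $\cP_1$ and omit
the game state. Given a machine, let $u_n=\mu T(a)^n\one$ be the probability that its
first $n$ actions are all $a$. Equivalent machines have the same sequence $(u_n)$.
Deterministic updates constrain this sequence as follows.

\begin{lemma}\label{lem:moments}
For every RRD machine, there is an integer $d\geq1$ such that
$u_du_{3d}\geq u_{2d}^2$. Moreover, equality holds if the machine is DRD, and
$u_{2d}=u_{3d}$ if it is RDD.
\end{lemma}
\begin{proof}
Let $g\colon M\to M$ be the update on the action $a$, and let $d=|M|!$. Every orbit of
$g$ enters, within $d$ steps, a cycle whose length divides $d$. Hence $g^{2d}=g^d$.

Let $q(m)=\prod_{j<d}\alpha(g^j(m))(a)$ be the probability of playing $a^d$ from $m$.
Starting from $m$, the second and third blocks of $d$ actions $a$ both begin in the
memory state $g^d(m)$. With $\gamma_m=\mu(m)\,q(m)\geq0$ and $\lambda_m=q(g^d(m))$, we
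therefore have
\[
u_d=\sum_m\gamma_m,\qquad
u_{2d}=\sum_m\gamma_m\lambda_m,\qquad
u_{3d}=\sum_m\gamma_m\lambda_m^2 .
\]
The Cauchy--Schwarz inequality gives $u_du_{3d}\geq u_{2d}^2$. If $\mu$ is Dirac, at
most one $\gamma_m$ is non-zero, and equality holds. If outputs are deterministic, then
$\lambda_m\in\{0,1\}$, so $u_{2d}=u_{3d}$.\qed
\end{proof}

We use the following four machines. All coins are fair, no update reads its input, and
the formulae hold for $n\geq1$.
\begin{itemize}
\item $\cM_1$ (RDD) tosses one coin to choose between always playing $a$ and always
playing $b$. Here $u_n=\frac12$.
\item $\cM_2$ (DRD) tosses a coin in each round to choose its action. Here
$u_n=2^{-n}$.
\item $\cM_3$ (RRD) tosses one coin to choose between always playing $a$ and following
$\cM_2$. Here $u_n=\frac12(1+2^{-n})$.
\item $\cM_4$ (DDR) tosses a coin after each round and counts the heads up to $2$,
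starting from $0$. It plays $a$ when the count is $0$ or $1$, and $b$ when it is $2$.
The first $n$ actions are all $a$ exactly when the first $n-1$ tosses contain at most
one head, so $u_n=n\,2^{1-n}$.
\end{itemize}

\begin{theorem}\label{thm:sep}
No DDR machine is equivalent to $\cM_1$ or $\cM_2$, no RDD machine to $\cM_2$, no DRD
machine to $\cM_3$, and no RRD machine to $\cM_4$.
\end{theorem}
\begin{proof}
The first action of a DDR machine is fixed, so $u_1\in\{0,1\}$, whereas $u_1=\frac12$
for $\cM_1$ and $\cM_2$. The other claims follow from Lemma~\ref{lem:moments}, because
for every $d\geq1$ we have
\begin{align*}
u_{2d}&>u_{3d} &&\text{for }\cM_2,\\
u_du_{3d}-u_{2d}^2&=\tfrac14\,2^{-d}(1-2^{-d})^2>0 &&\text{for }\cM_3,\\
u_du_{3d}-u_{2d}^2&=(3d^2-4d^2)\,2^{2-4d}<0 &&\text{for }\cM_4.
\end{align*}
This proves the theorem, and with it Theorem~\ref{thm:main}.\qed
\end{proof}

\section{Extension: multiplayer games}\label{sec:multi}

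Suppose that $\cP_1$ faces any finite number of players, who randomise independently.
Equivalence now quantifies over the strategies of all of them.

\begin{theorem}\label{thm:multi}
Theorem~\ref{thm:main} holds for any number of players.
\end{theorem}
\begin{proof}
Let $c$ denote the tuple of the other players' actions, and let $\tau(h)$
in~\eqref{eq:cyl} be the product of their distributions. The proof of
Lemma~\ref{lem:weights} still applies, as a product of uniform distributions is
uniform. No later argument mentions $\tau$. In $\cG_{a,b}$, give each other player a
single action.\qed
\end{proof}

\section{Extension: imperfect information}\label{sec:imperfect}

Each player now receives an \emph{observation} of every state and action, and states
with the same observation enable the same actions. We write $s\sim s'$ if $\cP_1$ has
the same observation of $s$ and $s'$, and $x\sim x'$ if this holds for each component
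of the rounds $x$ and $x'$. A machine is \emph{observation-based} if
$\alpha(m,s)=\alpha(m,s')$ for $s\sim s'$ and $\beta(m,x)=\beta(m,x')$ for $x\sim x'$.
It induces a strategy as before, and from now on classes consist of such machines. We
say that $\cP_1$ has \emph{perfect recall} if distinct actions of $\cP_1$ have distinct
observations.

Lemma~\ref{lem:weights} remains true when the opponents may only use their
observations, since they can still play uniformly. Theorem~\ref{thm:sep} also remains
true, since the four witnesses are observation-based for any observations. For the
inclusions, we only have to check that our constructions produce observation-based
machines.

\begin{theorem}\label{thm:recall}
Theorem~\ref{thm:main} holds for games of imperfect information in which $\cP_1$ has
perfect recall.
\end{theorem}
\begin{proof}
Let $\cM$ be observation-based. In Theorem~\ref{thm:rdr}, $s\sim s'$ implies
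$f_{m,I}(s)=f_{m,I}(s')$, so the outputs and updates of $\cN$ are observation-based.
This does not use perfect recall.

In Lemma~\ref{lem:belief}, the outputs of $\cN$ are averages of those of $\cM$, and the
update $\beta'(v,x)$ depends only on $v$ and $T(x)$. Under perfect recall, rounds
$x\sim x'$ contain the same action of $\cP_1$, so $T(x)=T(x')$. Hence $\cN$ is
observation-based, and Theorems~\ref{thm:drd} and~\ref{thm:drr} carry over.\qed
\end{proof}

Without perfect recall, we recover the second lattice of~\cite{MR24}, which can be
stated as follows.

\begin{theorem}\label{thm:norecall}
Over all games of imperfect information, $\mathrm{RDR}=\mathrm{RRR}$. Among the seven
classes other than RDR, $\mathcal{K}\subseteq\mathcal{K}'$ holds if and only if every
component marked R in $\mathcal{K}$ is marked R in $\mathcal{K}'$.
\end{theorem}
\begin{proof}
The equality is the first part of the previous proof, and the ``if'' direction is
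trivial. Suppose that some component is marked R in $\mathcal{K}$ and D in
$\mathcal{K}'$.

If it is the update, then $\cM_4$ is in $\mathcal{K}$ and
$\mathcal{K}'\subseteq\mathrm{RRD}$. If it is the output, then $\cM_2$ is in
$\mathcal{K}$ and $\mathcal{K}'$ is DDD, RDD or DDR. In both cases,
Theorem~\ref{thm:sep} gives $\mathcal{K}\nsubseteq\mathcal{K}'$.

If it is the initialisation, then $\cM_1$ is in $\mathcal{K}$ and
$\mathcal{K}'\subseteq\mathrm{DRR}$. Give $a$ and $b$ the same observation in
$\cG_{a,b}$. A DRR machine with initial state $m_0$ then has
$\beta(m_0,a)=\beta(m_0,b)$, so its first two actions are independent. Those of $\cM_1$
are equal and uniformly distributed, hence not independent.\qed
\end{proof}

\section{Conclusion}

Outcome-equivalence of machines is equality of the weights $\mu T(w)\one$. From this
point of view, the inclusions of the Main--Randour taxonomy are changes of state space
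that can be checked on one round. With perfect recall, the separations need only the
weights of $a$, $a^d$, $a^{2d}$ and $a^{3d}$ for a suitable $d$. Perfect recall enters
at a single point: it makes the matrix $T(x)$ a function of what the player observes.

\end{document}
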